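# A short proof of the pseudodifferential calculus for scaled bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz proved that every scaled bounded geometry structure on a manifold carries an algebra of pseudodifferential operators with a sharp principal symbol. We give a short proof, with the same hypotheses and the same operators. We group the charts into finitely many patches and compute exact symbols in each patch by applying operators to plane waves. One use of Taylor's formula then gives the local calculus. No result about pseudodifferential operators is assumed.

## 1. Introduction

**Known results.** Pseudodifferential operators on manifolds of bounded geometry were developed by Kordyukov [Ko] and Shubin [Sh], and a semiclassical version appears in [BGIM]. Hintz [H] allowed a separate scale for every coordinate direction in every chart. His calculus covers the b-, scattering, edge and semiclassical calculi, among many others; see [H2, St] for recent applications.

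His main result is [H, Theorem 1.4], made precise in Theorems 3.10, 3.44, 3.51 and §3.7 there. (Numbering refers to the August 2024 version.) We know of no other proof in this generality.

**What is new.** We give a simpler proof of this result. It rests on three choices.

1. We colour the charts with finitely many colours and treat each colour class as one chart. All patching then involves only finite sums, as on a compact manifold.
2. We define the exact symbol of a local operator by its action on plane waves. One absolutely convergent integral (Lemma 3) gives the reduction of amplitudes, composition and off-diagonal decay.
3. We use residual operators only through their mapping properties, and never examine their kernels.

This has the following effect on the proof in [H].

| Ingredient in [H] | Here |
|---|---|
| Compatible metric, refined atlas, secondary atlas (2.3, 2.6, 3.3) | not needed |
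| Kernels of residual operators and their localization (3.36, 3.38) | not needed |
| Kernel-to-symbol lemma, left and right reduction, off-diagonal lemma (3.40–3.42) | Lemma 3 |
| Quoted Euclidean boundedness theorem and its extension to mixed spaces (3.32) | Young's inequality |
| Separate symbol calculus for differential operators (3.10, 3.11) | a special case |

We also prove two points not written out in [H]. One is that $\operatorname{Op}(a)$ is residual only if $a$ is, so that the principal symbol is well defined. The other is the continuity of the operations.

The individual tools are classical. Taking the Fourier transform of a symbol in $x$ goes back to Kohn and Nirenberg [KN], and testing on exponentials to Hörmander [Hö1]. The colouring occurs in [H, Lemma 2.5], in an auxiliary role. Like [H], we use Kuranishi's substitution [Hö2, §2.1] and Borel summation. All of these are proved below. Beyond elementary Fourier analysis, we quote only the interpolation of weighted $L^2$ spaces.

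## 2. Definitions and statement

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $D=-i\partial$ and $\bar d\eta=(2\pi)^{-n}d\eta$.

**Geometry.** Let $M$ be a smooth $n$-manifold with countably many charts $\phi_\alpha:U_\alpha\xrightarrow{\sim}(-2,2)^n$, and put $U_\alpha(r)=\phi_\alpha^{-1}((-r,r)^n)$. Each chart carries a matrix
$$H_\alpha=\operatorname{diag}(\rho_{\alpha,1},\dots,\rho_{\alpha,n}),\qquad 0<\rho_{\alpha,i}\le1 .$$
*Uniformly smooth* means that each coordinate derivative, including that of order zero, is bounded independently of the charts. These data form a *scaled bounded geometry structure* if:

- **(G1)** The sets $U_\alpha(1)$ cover $M$, and each point lies in at most $K$ of the $U_\alpha$, for some fixed $K$.
- **(G2)** The maps $\tau=\phi_\beta\circ\phi_\alpha^{-1}$ and the matrices $G=H_\beta^{-1}\tau'H_\alpha$ are uniformly smooth.

Exchanging $\alpha$ and $\beta$ shows that $G^{-1}$ is uniformly smooth too. Since $H_\beta=\tau'H_\alpha G^{-1}$, the numbers $h_\alpha=\|H_\alpha\|\le1$ are comparable for overlapping charts. Two structures are *compatible* if (G2) also holds for the transitions between them, in both directions, on $U_\alpha(3/2)\cap\tilde U_\beta(3/2)$.

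Fix a uniformly smooth partition of unity $0\le\chi_\alpha\in C_c^\infty(U_\alpha(5/4))$ and a function $\psi\in C_c^\infty((-\frac14,\frac14)^n)$ equal to $1$ near $0$. Adjoints refer to a positive density of the local form $\mu_\alpha(x)\,dx/\det H_\alpha$, with $\mu_\alpha^{\pm1}$ uniformly smooth.

**Orders.** A *weight* is a smooth $w>0$ with $d\log w$ uniformly smooth. On $U_\alpha$ it is comparable to $w_\alpha=w(\phi_\alpha^{-1}(0))$. The function $\rho=\sum h_\alpha\chi_\alpha$ is a weight, comparable to $h_\alpha$ on $U_\alpha$.

An *order* is a pair $\nu=(w,m)$ of a weight and a real number. We set
$$0=(1,0),\qquad \nu_1+\nu_2=(w_1w_2,\,m_1+m_2),\qquad \nu-N=(w\rho^N,\,m-N).$$
For any scale of spaces $X^\nu$, put $X^{\nu-\infty}=\bigcap_NX^{\nu-N}$.

**Symbols.** Write covectors over $U_\alpha$ as $(H_\alpha^{-1}\xi)\cdot dx$. These fibre coordinates transform by $\xi_\alpha=G^T\xi_\beta$. The space $S^\nu$ consists of the $a\in C^\infty(T^*M)$ satisfying, uniformly in $\alpha$,
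$$|\partial_x^{\gamma'}\partial_\xi^\gamma a(x,\xi)|\le C_{\gamma\gamma'}\,w_\alpha\langle\xi\rangle^{m-|\gamma|}.\tag{1}$$
The canonical Poisson bracket is
$$\{a,b\}=\partial_\xi a\cdot H_\alpha\partial_xb-\partial_\xi b\cdot H_\alpha\partial_xa ,$$
and it maps $S^{\nu_1}\times S^{\nu_2}$ to $S^{\nu_1+\nu_2-1}$.

**Residual operators.** For $s\in\mathbb R$ and $k\in\mathbb N_0$, the mixed Sobolev space $wH^{(s;k)}_{\mathcal V;\mathcal W}$ of [H] is normed by
$$\|u\|_{w,s,k}^2=\sum_\alpha w_\alpha^{-2}|\chi_\alpha u|_{\alpha,s,k}^2,\qquad 
|v|_{\alpha,s,k}^2=\int\langle H_\alpha\eta\rangle^{2s}\langle\eta\rangle^{2k}|\hat v(\eta)|^2\frac{\bar d\eta}{\det H_\alpha}.$$
Let $\mathscr S$ be the intersection of all these spaces. It contains $C_c^\infty(M)$, which is dense in each of them by truncation and mollification.

Let $\mathcal O^\nu$ consist of the operators $A$ on $\mathscr S$ that have an adjoint $A^*$ on $\mathscr S$ and satisfy
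$$\|Au\|_{ww',s-m,k}+\|A^*u\|_{ww',s-m,k}\le C_{w',s,k}\|u\|_{w',s,k}\quad\text{for all }w',s,k.$$
The best constants serve as seminorms. Elements of $\mathcal O^{\nu-\infty}$ are called *residual*, and $A\equiv B$ means that $A-B$ is residual. Clearly $\mathcal O^{\nu_1}\mathcal O^{\nu_2}\subset\mathcal O^{\nu_1+\nu_2}$, so a product with a residual factor is residual.

In [H], residual operators are also required to preserve $C_c^\infty(M)$. One may impose this on $A$ and $A^*$ in the definition of $\mathcal O^\nu$. The proof is the same under either convention.

**Quantization.** In the chart $U_\alpha$, let
$$Q_\alpha(a)u(x)=\int\Big(\int e^{i(x-y)\cdot\eta}a(x,y,H_\alpha\eta)u(y)\,dy\Big)\bar d\eta .\tag{2}$$
Hintz's quantization and his space $\Psi^\nu=w\Psi_{\mathcal V}^m(M)$ are
$$\operatorname{Op}(a)=\sum_\alpha Q_\alpha\big(\chi_\alpha(x)\psi(x-y)a(x,\xi)\big),\qquad \Psi^\nu=\operatorname{Op}(S^\nu)+\mathcal O^{\nu-\infty}.$$
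We give $\Psi^\nu$ the quotient topology from $S^\nu\times\mathcal O^{\nu-\infty}$; the final remark compares it with the seminorms in [H].

**Differential operators.** Let $\mathcal V$ consist of the vector fields of the local form $b(x)\cdot H_\alpha\partial_x$, with $b$ uniformly smooth. For $m\in\mathbb N_0$, let $\operatorname{Diff}^\nu$ be $w$ times the span of the uniformly smooth functions and of the products of at most $m$ elements of $\mathcal V$. Let $\operatorname{Pol}^\nu\subset S^\nu$ be the fibrewise polynomials. Both spaces are zero for $m=-1$.

**Wave front sets.** In [H], these lie in a subset $\mathfrak M$ of a compactification of $T^*M$ to which all elements of $S^0$ extend continuously. A point $\varpi\in\mathfrak M$ is outside $\operatorname{WF}'(\operatorname{Op}(a)+R)$ if $qa\in S^{\nu-\infty}$ for some $q\in S^0$ with $q(\varpi)\ne0$. We need nothing else about $\mathfrak M$.

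**Theorem (Hintz).**

**(a)** We have $\Psi^\nu\subset\mathcal O^\nu$ and $\operatorname{Op}(1)=I$. Quantization induces an isomorphism $S^\nu/S^{\nu-\infty}\to\Psi^\nu/\mathcal O^{\nu-\infty}$.

**(b)** The principal symbol $\sigma^\nu(\operatorname{Op}(a)+R)=[a]$ is well defined, and the following sequence is exact:
$$0\to\Psi^{\nu-1}\to\Psi^\nu\xrightarrow{\sigma^\nu}S^\nu/S^{\nu-1}\to0 .$$

**(c)** Let $A_j\in\Psi^{\nu_j}$ have principal symbols $[a_j]$. Then
$$A_1^*\in\Psi^{\nu_1},\qquad A_1A_2\in\Psi^{\nu_1+\nu_2},\qquad i[A_1,A_2]\in\Psi^{\nu_1+\nu_2-1},$$
with principal symbols $[\bar a_1]$, $[a_1a_2]$ and $[\{a_1,a_2\}]$.

**(d)** We have $\operatorname{Diff}^\nu\subset\Psi^\nu$, and $\sigma^\nu$ maps $\operatorname{Diff}^\nu$ onto $\operatorname{Pol}^\nu/\operatorname{Pol}^{\nu-1}$ with kernel $\operatorname{Diff}^{\nu-1}$.

**(e)** $\operatorname{WF}'(A_1A_2)\subset\operatorname{WF}'(A_1)\cap\operatorname{WF}'(A_2)$.

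**(f)** $\Psi^\nu$, $\sigma^\nu$ and $\operatorname{WF}'$ do not depend on $\chi_\alpha$, $\psi$ or the density. They are the same for compatible structures.

**(g)** All of this holds uniformly for families of structures with uniform constants in (G1) and (G2). Quantization, the inclusion $\Psi^\nu\subset\mathcal O^\nu$ and the adjoint are continuous, and composition is jointly continuous.

## 3. Reduction to finitely many patches

**Lemma 1.** For $r<r'\le2$ there is $\delta>0$ with the following property. In the coordinates $\phi_\alpha$, the $\delta$-ball about any point of $U_\alpha(r)\cap U_\beta(r)$ lies in $U_\alpha(r')\cap U_\beta(r')$. Moreover, the sets $U_\alpha(3/2)$ can be coloured with finitely many colours so that sets of the same colour are disjoint.

*Proof.* Let $C\ge1$ bound all $\|\tau'\|$, and choose $\delta$ with $r+C\delta<r'$. Follow a radius of the ball outwards. While it is in $U_\beta(r')$, its $\beta$-coordinates move by at most $C\delta$. It therefore stays in a compact subset of $U_\beta(r')$, and so cannot leave $U_\beta(r')$.

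Now take $r=3/2$ and $r'=2$. If $U_\beta(3/2)$ meets $U_\alpha(3/2)$, then $U_\beta$ contains a $\delta$-ball of $U_\alpha$. By (G1), at most $4^nK/\operatorname{vol}(B_\delta)$ indices $\beta$ have this property. Colour the sets greedily. ∎

A *patch* $\Omega$ is the union of the sets $U_\alpha(3/2)$ of one colour, and these sets are its *cells*. A patch has coordinates $x$, and $H=H_\alpha$ and $h=h_\alpha$ are constant on each cell. **All estimates below are uniform over the cells.**

A *cutoff in $\Omega$* is a uniformly smooth function that vanishes outside the subsets $U_\alpha(r)$ of the cells of $\Omega$, for some $r<3/2$. For every cutoff there is another one equal to $1$ near its support. Summing the $\chi_\alpha$ over the cells of $\Omega$ gives a cutoff $\chi_\Omega$, and the finite sum $\sum_\Omega\chi_\Omega$ equals $1$.

For the sake of (f), we also admit the patches of a second, compatible structure, setting $\chi_\Omega=0$ for them. The first assertion of Lemma 1 holds between the two structures when $r'\le3/2$, with the same proof. By the chain rule, the two structures have the same uniformly smooth functions, weights and symbols.

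Fix $w,s,k$. For a family $v=(v_\alpha)$ of functions on $\mathbb R^n$ indexed by the cells of $\Omega$, put $\|v\|_\Omega^2=\sum w_\alpha^{-2}|v_\alpha|_{\alpha,s,k}^2$. Multiplication by a cutoff in $\Omega$ turns functions on $M$ into such families, and conversely.

**Lemma 2.** If $\theta$ is a cutoff in $\Omega$, then $\|\theta u\|_\Omega\le C\|u\|_{w,s,k}$ and $\|\theta v\|_{w,s,k}\le C\|v\|_\Omega$.

*Proof.* We have $\|u\|^2_{w,s,k}=\sum_{\Omega'}\|\chi_{\Omega'}u\|_{\Omega'}^2$ and $\theta u=\sum_{\Omega'}\theta\chi_{\Omega'}u$. So it suffices to prove
$$\|fv\|_{\Omega'}\le C\|v\|_\Omega$$
when $f$ is a cutoff in both $\Omega$ and $\Omega'$. On their overlap,
$$H\partial_x=G^TH'\partial_{x'},\qquad \frac{dx'}{\det H'}=|\det G|\frac{dx}{\det H}.\tag{3}$$

Let $k=0$. For $s\in\mathbb N_0$ the estimate follows from (3) and Leibniz's rule. With respect to the measures in (3), the adjoint of $v\mapsto fv$ is the map of the same kind from $\Omega'$ to $\Omega$ with cutoff $\bar f|\det G|$. Applying the estimate to it, with weight $1/w$, gives the case $-s\in\mathbb N_0$ by duality.

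After Fourier transformation, our spaces are weighted $L^2$ spaces. The Stein–Weiss theorem [BL, Theorem 5.4.1] says that a map $L^2(\omega_j)\to L^2(\tilde\omega_j)$ of norm at most $C$ for $j=0,1$ also has norm at most $C$ from $L^2(\omega_0^{1-t}\omega_1^t)$ to $L^2(\tilde\omega_0^{1-t}\tilde\omega_1^t)$, for $0<t<1$. This gives all real $s$.

For $k>0$, the norm $|v|_{\alpha,s,k}$ is comparable to $\sum_{|\gamma|\le k}|\partial^\gamma v|_{\alpha,s,0}$. Also $\partial_{x'}^\gamma(fv)$ is a sum of terms $f_{\gamma'}\partial_x^{\gamma'}v$ with $|\gamma'|\le|\gamma|$, where $f_{\gamma'}$ is a cutoff in both patches. Apply the case $k=0$. ∎

In particular, other cutoffs and compatible structures give equivalent Sobolev norms.

## 4. The calculus in one patch

An *amplitude* of order $\nu$ in $\Omega$ is a smooth function $a(x,y,\xi)$ on each cell that satisfies (1) with $(x,y)$ in place of $x$, and vanishes unless $x,y\in(-r,r)^n$, for some fixed $r<3/2$. Let $Q(a)$ act by (2) on each cell, and let $\mathcal L^\nu(\Omega)$ be the space of these operators.

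Integration by parts in $y$ shows that the inner integral in (2) decays rapidly in $\eta$. Hence $Q(a)$ is continuous on $C^\infty$. By dominated convergence, $Q(a_t)u\to Q(a)u$ pointwise and locally boundedly if the $a_t$ are bounded as amplitudes and converge pointwise to $a$. Taking $a_t=\psi(t\xi)a$ with $t\to0$, we may therefore check identities assuming compact support in $\xi$. In that case $Q(a)$ has the kernel
$$\Big(\int e^{i\xi\cdot H^{-1}(x-y)}a(x,y,\xi)\,\bar d\xi\Big)\frac{dy}{\det H}.\tag{4}$$
For example,
$$Q(a)^*=Q\big(\,\overline{a(y,x,\xi)}\,\mu(y)/\mu(x)\big).\tag{5}$$

Put $e_\xi(x)=e^{ix\cdot H^{-1}\xi}$. For $p\in S^\nu$, we write $p\sim\sum_\gamma p_\gamma$ if $p-\sum_{|\gamma|<N}p_\gamma\in S^{\nu-N}$ for all $N$. Since $\|H\|\le1$, Peetre's inequality gives
$$\langle\xi+tH\eta\rangle^s\le2^{|s|}\langle\xi\rangle^s\langle\eta\rangle^{|s|}\qquad(0\le t\le1,\ s\in\mathbb R).\tag{6}$$

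**Lemma 3.** Let $a$ be an amplitude of order $\nu_1$, and let $b\in S^{\nu_2}$. Then $a\#b:=e_{-\xi}\,Q(a)\big(b(\cdot,\xi)e_\xi\big)$ belongs to $S^{\nu_1+\nu_2}$, and
$$a\#b\sim\sum_\gamma\frac1{\gamma!}(HD_y)^\gamma\big[(\partial_\xi^\gamma a)(x,y,\xi)\,b(y,\xi)\big]\Big|_{y=x}.$$

*Proof.* Put
$$F(x,\zeta,\xi,\eta)=\int e^{-iz\cdot\eta}a(x,x+z,\zeta)\,b(x+z,\xi)\,dz,\qquad 
c(t)=\int F(x,\xi+tH\eta,\xi,\eta)\,\bar d\eta .$$
Translating $\eta$ by $H^{-1}\xi$ in (2) gives $a\#b=c(1)$. Since $z$ ranges over a fixed bounded set, integration by parts gives, for every $L$,
$$|\partial_x^{\gamma''}\partial_\xi^{\gamma'}\partial_\zeta^\gamma F|\le C\,(w_1w_2)_\alpha\langle\zeta\rangle^{m_1-|\gamma|}\langle\xi\rangle^{m_2-|\gamma'|}\langle\eta\rangle^{-L}.$$
Each $t$-derivative of $c$ applies $H\eta\cdot\partial_\zeta$ to $F$, and $|H\eta|\le h|\eta|$. By (6), $c^{(N)}(t)$ is therefore bounded in $S^{\nu_1+\nu_2-N}$ for $0\le t\le1$. By Fourier inversion, $c^{(j)}(0)/j!$ is the sum of the asserted terms with $|\gamma|=j$. Now apply Taylor's formula to $c$ on $[0,1]$. ∎

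The *full symbol* of $P\in\mathcal L^\nu(\Omega)$ is $\sigma_P=e_{-\xi}Pe_\xi$. It is computed in the coordinates of $\Omega$ and extended by zero to $T^*M$.

**Proposition 4.** Let $P=Q(a)\in\mathcal L^\nu(\Omega)$ and $P_j\in\mathcal L^{\nu_j}(\Omega)$.

**(i)** We have $\sigma_P\in S^\nu$ and $\sigma_P\sim\sum\frac1{\gamma!}(HD_y)^\gamma\partial_\xi^\gamma a|_{y=x}$. If $\sigma_P\in S^{\nu'}$ for another order $\nu'$, then $P\in\mathcal L^{\nu'}(\Omega)$.

**(ii)** We have $P_1P_2\in\mathcal L^{\nu_1+\nu_2}(\Omega)$ and $\sigma_{P_1P_2}\sim\sum\frac1{\gamma!}\partial_\xi^\gamma\sigma_{P_1}\,(HD_x)^\gamma\sigma_{P_2}$.

**(iii)** $P\in\mathcal O^\nu$.

**(iv)** $P$ is residual if and only if $\sigma_P\in S^{\nu-\infty}$.

*Proof.* Let $\theta$ be a cutoff equal to $1$ near the $x$- and $y$-supports of the amplitudes involved.

(i) The expansion is Lemma 3 with $b=1$. For $v\in C_c^\infty(\mathbb R^n)$, the Fourier inversion integral converges in $C^\infty$. Hence, on each cell,
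$$Pv(x)=\int e^{ix\cdot\eta}\sigma_P(x,H\eta)\hat v(\eta)\,\bar d\eta .\tag{7}$$
Taking $v=\theta u$ gives $P=Q(\sigma_P(x,\xi)\theta(y))$, which proves the last claim.

(ii) Since $P_2e_\xi=\sigma_{P_2}e_\xi$, we have
$$e_{-\xi}P_1P_2e_\xi=(\sigma_{P_1}\theta(y))\#\sigma_{P_2}=:p.$$
Lemma 3 gives the order and expansion of $p$. The derivation of (7) applies to $P_1P_2$ and gives $P_1P_2=Q(p\,\theta(y))$.

(iii) Let $\hat\sigma_P$ denote the Fourier transform in $x$. By (7),
$$\widehat{Pv}(\zeta)=\int\hat\sigma_P(\zeta-\eta,H\eta)\hat v(\eta)\,\bar d\eta,\qquad |\hat\sigma_P(\zeta,\xi)|\le C_Lw_\alpha\langle\zeta\rangle^{-L}\langle\xi\rangle^m .$$
Peetre's inequality yields
$$\langle H\zeta\rangle^{s-m}\langle\zeta\rangle^k|\widehat{Pv}(\zeta)|\le Cw_\alpha\int\langle\zeta-\eta\rangle^{-n-1}\langle H\eta\rangle^s\langle\eta\rangle^k|\hat v(\eta)|\,d\eta .$$
By Young's inequality, $|Pv|_{\alpha,s-m,k}\le Cw_\alpha|v|_{\alpha,s,k}$. Since $P=\theta P\theta$, Lemma 2 gives the required bounds on $M$. By (5), they hold for $P^*$ too.

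(iv) "If" follows from (i) and (iii). Conversely, let $P$ be residual and apply it to $\theta e_\xi$ on a single cell. Lemma 2 gives $|Pe_\xi|_{\alpha,0,0}\le C_Nw_\alpha h^N|\theta e_\xi|_{\alpha,m-N,0}$. The Fourier transform of $\theta e_\xi$ is $\hat\theta(\eta-H^{-1}\xi)$. Cancelling $\det H$ and using (6), we obtain
$$\|\sigma_P(\cdot,\xi)\|_{L^2(dx)}\le C_Nw_\alpha h^N\langle\xi\rangle^{m-N}\quad\text{for all }N.\tag{8}$$

To estimate derivatives at $\xi_0$, put $b(x,\xi)=\psi(\xi-\xi_0)\sigma_P(x,\xi)/(w_\alpha\langle\xi_0\rangle^m)$. These functions are uniformly bounded in each ordinary Sobolev space $W^{l,2}(\mathbb R^{2n})$. By (8), their $L^2$ norms are $O((h/\langle\xi_0\rangle)^N)$ for all $N$. Cauchy–Schwarz on the Fourier side gives
$$\|b\|_{W^{l,2}}^2\le\|b\|_{L^2}\|b\|_{W^{2l,2}} .$$
Thus every Sobolev norm of $b$, and hence every derivative of $b$, has the same rapid decay. Evaluating at $\xi=\xi_0$ shows that $\sigma_P\in S^{\nu-\infty}$. ∎

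By (i) and (iv),
$$Q(a)\equiv0\quad\text{if $a$ vanishes to infinite order on }x=y.\tag{9}$$
Multiplication by a uniformly smooth function $f$ is $\operatorname{Op}(f)$, so it lies in $\mathcal O^0$. Multiplying $P$ on either side by $f$ just multiplies its amplitude, and $\sigma_{fP}=f\sigma_P$.

## 5. Changing the patch

Call $p\in S^\nu$ *negligible on* a set $Z\subset T^*M$ if, for every $N$, the estimates defining $S^{\nu-N}$ hold at the points of $Z$. This property passes to derivatives, to multiples by symbols and to asymptotic sums. It is needed only for wave front sets.

**Lemma 5.** Let $P\in\mathcal L^\nu(\Omega)$, and let $f$ be a cutoff in $\Omega'$. There is $P'\in\mathcal L^\nu(\Omega')$ with
$$fP\equiv P',\qquad \sigma_{P'}-f\sigma_P\in S^{\nu-1}.$$
If $\sigma_P$ is negligible on $Z$, so is $\sigma_{P'}$.

*Proof.* For small $\delta>0$, put $a=f(x)\sigma_P(x,\xi)\psi((x-y)/\delta)$. By Proposition 4(i) and (iv), $fP\equiv Q(a)$. We show that $P'=Q(a)$ also belongs to $\mathcal L^\nu(\Omega')$.

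Take $\delta$ small. By Lemma 1, for $(x,y)$ near the support of $a$, the segment from $x$ to $y$ lies in $U_\alpha(r')\cap U_\beta(r')$. Here $\alpha$ and $\beta$ index the cells of $\Omega$ and $\Omega'$ containing $x$, and $r'<3/2$ is fixed. With $x'=\tau(x)$ and $y'=\tau(y)$, we then have
$$H'^{-1}(x'-y')=J\,H^{-1}(x-y),\qquad J(x,y)=\int_0^1G(y+t(x-y))\,dt=G(x)+O(\delta).$$
After shrinking $\delta$, both $J$ and $J^{-1}$ are uniformly smooth. Substitute $\xi=J^T\xi'$ in (4) and use (3). The result is the kernel (4) in the patch $\Omega'$, with amplitude
$$a'(x',y',\xi')=a(x,y,J^T\xi')\,\frac{|\det J(x,y)|}{|\det G(y)|}.$$
By the chain rule, $a'$ is an amplitude of order $\nu$. On the diagonal $J=G$, so there $a'$ equals $f\sigma_P$ as a function on $T^*M$.

Now apply Proposition 4(i) in $\Omega'$. The leading term of $\sigma_{P'}$ is $f\sigma_P$. Every further term is a combination of derivatives of $\sigma_P$ at the same covector, with coefficients that are polynomial in $\xi'$ and uniformly smooth in $x'$. This gives both assertions about $\sigma_{P'}$. ∎

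## 6. Proof of the theorem

Let $\mathcal A^\nu\subset\mathcal O^\nu$ be the space of finite sums
$$A=P_1+\dots+P_l+R,\qquad P_j\in\mathcal L^\nu(\Omega_j),\quad R\in\mathcal O^{\nu-\infty}.\tag{10}$$
Given such a representation, put $p=\sum\sigma_{P_j}$. For each cutoff $f$ in a patch $\Omega$, Lemma 5 gives
$$fA\equiv P_f\in\mathcal L^\nu(\Omega),\qquad \sigma_{P_f}-fp\in S^{\nu-1}.\tag{11}$$

**Step 1: the principal symbol.** If $A=0$, then $P_f$ is residual, so $fp\in S^{\nu-1}$ by Proposition 4(iv). Summing over $f=\chi_\Omega$ gives $p\in S^{\nu-1}$. Hence $\sigma^\nu(A):=[p]$ is a well-defined linear map on $\mathcal A^\nu$. It vanishes on $\mathcal A^{\nu-1}$.

Conversely, suppose $p\in S^{\nu-1}$. Then $P_f\in\mathcal L^{\nu-1}(\Omega)$ by Proposition 4(i), so $A\equiv\sum P_{\chi_\Omega}$ lies in $\mathcal A^{\nu-1}$. Thus $\ker\sigma^\nu=\mathcal A^{\nu-1}$.

The operator $\operatorname{Op}(a)=\sum_\Omega Q(\chi_\Omega(x)\psi(x-y)a)$ lies in $\mathcal A^\nu$ and has principal symbol $[a]$. Consequently, if $\operatorname{Op}(a)$ is residual, then $a\in S^{\nu-N}$ implies $a\in S^{\nu-N-1}$, and so $a\in S^{\nu-\infty}$. The converse follows from Proposition 4(iii).

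**Step 2: $\mathcal A^\nu=\Psi^\nu$.** Let $A_0=A\in\mathcal A^\nu$. Given $A_N\in\mathcal A^{\nu-N}$, let $a_N\in S^{\nu-N}$ be the sum of the full symbols in a representation (10) of it. By Step 1,
$$A_{N+1}:=A_N-\operatorname{Op}(a_N)\in\mathcal A^{\nu-N-1}.$$

We sum the $a_N$ by Borel's method. Put $\varepsilon=\rho\sum\chi_\alpha\langle\xi_\alpha\rangle^{-1}$, a symbol of order $(\rho,-1)$ comparable to $\rho/\langle\xi\rangle$. Let $g\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. By the chain rule, $t\varepsilon\,g(t\varepsilon)$ is bounded in $S^0$ for $t\ge1$. Hence $g(t\varepsilon)a_N=O(1/t)$ in $S^{\nu-N+1}$.

Choose $t_N\ge1$ so that the first $N$ seminorms of $g(t_N\varepsilon)a_N$ in each $S^{\nu-L}$, $0\le L<N$, are at most $2^{-N}$. Put $a=\sum g(t_N\varepsilon)a_N$. Each $(1-g(t_N\varepsilon))a_N$ lies in $S^{\nu-\infty}$, because $\varepsilon$ has a positive lower bound on its support. Therefore $a-\sum_{N<L}a_N\in S^{\nu-L}$, and
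$$A-\operatorname{Op}(a)=A_L-\operatorname{Op}\Big(a-\sum_{N<L}a_N\Big)\in\mathcal O^{\nu-L}\quad\text{for all }L.$$
Thus $A\in\Psi^\nu$. Since $\operatorname{Op}(1)=I$ by Fourier inversion, (a) and (b) are proved.

The construction of $\mathcal A^\nu$ and $\sigma^\nu$ treats the two compatible structures symmetrically, and Steps 1 and 2 apply to every choice of $\operatorname{Op}$ for either structure. Changing the density only conjugates adjoints by a function that is uniformly smooth together with its inverse. This proves (f) for $\Psi^\nu$ and $\sigma^\nu$.

**Step 3: adjoints, products and commutators.** The claim about adjoints follows from (5) and Proposition 4(i).

For each $\Omega$, choose a cutoff $\theta$ equal to $1$ near $\operatorname{supp}\chi_\Omega$. By (11), $\theta A_j\equiv P_{j,\Omega}\in\mathcal L^{\nu_j}(\Omega)$, with full symbol $\theta a_j$ modulo $S^{\nu_j-1}$. By (9), $\chi_\Omega P_{1,\Omega}(1-\theta)$ is residual. Hence
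$$A_1A_2\equiv\sum_\Omega\chi_\Omega P_{1,\Omega}A_2\equiv\sum_\Omega\chi_\Omega P_{1,\Omega}\theta A_2\equiv\sum_\Omega\chi_\Omega P_{1,\Omega}P_{2,\Omega}.\tag{12}$$
By Proposition 4(ii), this lies in $\mathcal A^{\nu_1+\nu_2}$ and has principal symbol $[a_1a_2]$.

Subtracting the same formula for $A_2A_1$ gives $i[A_1,A_2]\equiv\sum\chi_\Omega\, i[P_{1,\Omega},P_{2,\Omega}]$. By the terms with $|\gamma|\le1$ in Proposition 4(ii), the summands have full symbols $\chi_\Omega\{a_1,a_2\}$ modulo $S^{\nu_1+\nu_2-2}$. By Proposition 4(i), they lie in $\mathcal L^{\nu_1+\nu_2-1}(\Omega)$. This proves (c).

**Step 4: differential operators.** Let $p=\sum p_\gamma(x)\xi^\gamma\in\operatorname{Pol}^\nu$ be supported over $\operatorname{supp}\chi_\Omega$, and take $\theta$ as in Step 3. Fourier inversion gives
$$Q(p\,\psi(x-y))=p(x,HD)=\sum p_\gamma\,(\theta HD)^\gamma\in\operatorname{Diff}^\nu,$$
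and this operator has full symbol $p$. In particular, $\operatorname{Op}(\operatorname{Pol}^\nu)\subset\operatorname{Diff}^\nu$.

If $A\in\operatorname{Diff}^\nu$, Leibniz's rule shows that $\chi_\Omega A=p_\Omega(x,HD)$ with $p_\Omega$ of the above kind. So $A\in\mathcal A^\nu$ and $\sigma^\nu(A)=[\sum p_\Omega]$, which is the symbol defined in [H, Theorem 3.10]. If it vanishes, then $[p_\Omega]=\sigma^\nu(\chi_\Omega A)=0$. Thus $p_\Omega\in\operatorname{Pol}^{\nu-1}$ and $A\in\operatorname{Diff}^{\nu-1}$. This proves (d).

**Step 5: wave front sets.** Call $A$ negligible on $Z$ if it has a representation (10) in which every $\sigma_{P_j}$ is negligible on $Z$. This notion does not involve $\operatorname{Op}$.

If $a$ is negligible on $Z$, so is $\operatorname{Op}(a)+R$. Conversely, let $A$ be negligible on $Z$. By Lemma 5, the representations of the $A_N$ constructed in Steps 1 and 2 retain this property. Hence all $a_N$, and thus $a$, are negligible on $Z$. Since $a$ is unique modulo $S^{\nu-\infty}$, the operator $\operatorname{Op}(a)+R$ is negligible on $Z$ exactly when $a$ is. By (12) and Proposition 4(ii), $A_1A_2$ is negligible on $Z$ whenever either factor is.

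Now suppose $qa\in S^{\nu-\infty}$, where $q\in S^0$ is normalized so that $q(\varpi)=1$. Then $a$ is negligible on $Z=\{|q|\ge\frac12\}$. Choose $g\in C_c^\infty((\frac14,\infty))$ with $g(1)=1$. The symbol $g(|q|^2)\in S^0$ equals $1$ at $\varpi$, and $g(|q|^2)b\in S^{\nu'-\infty}$ for every $b\in S^{\nu'}$ negligible on $Z$. So $\varpi$ is outside the wave front set of every operator negligible on $Z$. This proves (e) and the rest of (f).

**Step 6: parameters and continuity.** Given a family of structures indexed by a set $\Lambda$, apply the proof to the disjoint union $\Lambda\times M$. Lemmas 1 and 2 hold on each copy of $M$ with common constants, so $\Lambda$ need not be countable. All our constructions act on each copy separately, and the norm of a direct sum of operators is the supremum of their norms. This proves the first part of (g).

Take $\Lambda=\mathbb N$, with the same structure on each copy. We find that the maps
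$$a\mapsto\operatorname{Op}(a)\in\mathcal O^\nu,\qquad a\mapsto\operatorname{Op}(a)^*\in\Psi^\nu,\qquad (a,b)\mapsto\operatorname{Op}(a)\operatorname{Op}(b)\in\Psi^{\nu_1+\nu_2}$$
send bounded sequences to bounded sequences. They are therefore continuous. Otherwise, for each $l$ there would be arguments whose first $l$ seminorms are at most $1$ and whose image exceeds $l$ in some fixed seminorm.

Adjoints of residual operators, and products with a residual factor, are continuous directly from the definition of the seminorms. Since quotient maps are open, continuity passes to the spaces $\Psi^\nu$. This completes the proof. ∎

**Remark on the topology.** The seminorms in [H, Remark 3.47] are the symbol seminorms of the operators $T_\Omega=\theta_\Omega A\chi_\Omega$, where $\theta_\Omega\chi_\Omega=\chi_\Omega$, and the residual seminorms of $A-\sum T_\Omega$. (If these cutoffs have larger supports than ours, replace $3/2$ by a number closer to $2$.) Whenever these seminorms are finite on $\Psi^\nu$, they define our topology.

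Suppose first that $\|H_\alpha^{-1}\|\le Ch_\alpha^{-C}$ for some $C$, and let $R$ be residual. In the proof of (8), each derivative of $e_{-\xi}\theta R(\chi_\Omega e_\xi)$ then costs only a fixed power of $\langle\xi\rangle/h$. So this function lies in $S^{\nu-\infty}$ and depends continuously on $R$. Together with (9), (11) and the argument of Step 6, this shows that Hintz's seminorms are continuous in our topology. Conversely, by Steps 2 and 6, $\sum T_\Omega\in\Psi^\nu$ depends continuously on the symbols of the $T_\Omega$.

If there is no such $C$, those seminorms are not finite. Choose distinct cells $\alpha_l$ of one patch with $h_{\alpha_l}^l\|H_{\alpha_l}^{-1}\|\ge l$, and let $R$ act on the $l$-th cell by $u\mapsto w_{\alpha_l}h_{\alpha_l}^l|\psi|^2\int|\psi|^2u\,dx$. Then $R$ is residual, but the symbol of $\theta_\Omega R\chi_\Omega$ has a $\xi$-gradient at $\xi=0$ that is not $O(w_\alpha)$. The quotient topology covers this case as well.
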